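\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{Which Thurston maps are subdivision maps?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite subdivision rule, Thurston map, Levy cycle, invariant graph}
\subjclass[2020]{Primary 37F10, 37F20; Secondary 52C20, 57M12}

\begin{abstract}
We prove that a Thurston map is isotopic to the subdivision map of a finite subdivision rule if and only if it has no wandering arcs, no wandering univalent curves and no Anosov piece. In particular, a Thurston map is isotopic to a subdivision map as soon as one of its iterates is. We reduce the criterion to finitely many conditions on the Levy decomposition.
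\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In \cite{FPP} Floyd, Parry and Pilgrim raise the problem of determining which Thurston maps are isotopic to subdivision maps of finite subdivision rules. Judging it to be out of reach, they turn to the version in which the map may be replaced by an iterate. They solve that version for maps without Levy cycles and for quotients of torus endomorphisms. In this paper we solve both versions for all Thurston maps.

The main result is Theorem~\ref{thm:main}: \emph{a Thurston map is isotopic to the subdivision map of a finite subdivision rule if and only if it has no wandering arcs, no wandering univalent curves and no Anosov piece.} The first two obstructions are those of \cite[Theorem 4.1]{FPP}. An Anosov piece is a periodic piece of a decomposition along an invariant multicurve whose return map is covered by a torus endomorphism with an eigenvalue inside the unit circle. The theorem also shows that nothing is gained by passing to an iterate.

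The criterion can be read off from the Levy decomposition. Apart from Anosov and pseudo-Anosov pieces, the only obstruction is twisting about a Levy curve, and this is an obstruction only in a special configuration. The annulus about the curve must return to itself homeomorphically, and each of its ends must be held fixed, either by a piece of finite order or by a ray from a postcritical point in a critical cycle. All other twisting can be absorbed by a suitable subdivision rule.

Section~\ref{sec:networks} replaces invariant graphs by more flexible objects called networks, and Section~\ref{sec:gluing} glues networks along multicurves. Section~\ref{sec:expanding} constructs networks for expanding maps without taking an iterate. Section~\ref{sec:levy} deals with twisting. Section~\ref{sec:main} proves that the conditions are necessary and ends with an example.

Here is some background. Finite subdivision rules were defined by Cannon, Floyd and Parry \cite{fsr}. High iterates were shown to be subdivision maps in \cite{subrat} for postcritically finite rational maps without periodic critical points, in \cite{BM} for expanding Thurston maps, in \cite{GHMZ} for Sierpi\'nski carpet maps and in \cite{CGZ1} for all postcritically finite rational maps. These results concern the iterates themselves, whereas ours, like the main theorem of \cite{FPP}, concerns isotopy classes. Without iteration there are results for special families, such as almost all Latt\`es maps \cite{lattes} and crochet maps \cite{DHS}. Rees \cite{Rees} explains why an invariant graph for an iterate need not yield one for the map. Park \cite{Park} detects Levy cycles of a given subdivision map and records the problem solved here as open.

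We rely on the decomposition theory of Pilgrim \cite{Pil} and on the geometrization theorems of Bartholdi--Dudko \cite{BD} and Selinger--Yampolsky \cite{SY}. Several ideas are also borrowed. The polar grids in Proposition~\ref{prop:network} come from \cite{FPP}. Lipschitz maps between dual graphs appear in the work of D.~Thurston \cite{Th}. Lemma~\ref{lemma:marker} is a noninvertible form of the marker lemmas of \cite{BC,Gut}. The idea of cutting along clusters of touching Fatou components is from \cite{DHS,CGZ2}.

\section{Realizability of maps with invariant networks}\label{sec:networks}

The goal of this section is Proposition~\ref{prop:network}. We first fix conventions.

A \emph{Thurston map} is an orientation-preserving branched covering $f\co S^2\to S^2$ of degree at least 2 together with a finite set $P$ of \emph{marked points} which contains the critical values and satisfies $f(P)\subseteq P$. So $P$ contains the postcritical set $P_f$, and it may equal $P_f$. We assume that $|P|\ge3$, since otherwise $f$ is equivalent to the subdivision map $z\mapsto z^{\pm d}$. Isotopies fix $P$. Graphs are finite, and all graphs and subsurfaces are tame.

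We say that $f$ is \emph{realizable} if it is isotopic to the subdivision map of a finite subdivision rule whose vertices include $P$. If $h$ is isotopic to the identity and $h(Y)\subseteq f^{-1}(Y)$, then $Y$ is invariant under the map $f\circ h$, which is isotopic to $f$. So to make a set invariant, it is enough to isotope it into its preimage.

\begin{lemma}\label{lemma:graph}
If $g$ is a Thurston map and $G\supseteq P$ is a connected graph with $g(G)\subseteq G$, then $g$ is realizable.
\end{lemma}
\begin{proof}
The map $g$ is locally injective off $g^{-1}(P)$. So $G$ remains invariant when we repeatedly prune edges with a free end outside $P$. The set consisting of $P$ and the branch points of $G$ is then invariant, and we take it as the vertex set. The faces of $G$ are disks without critical values. Hence the resulting cell structure pulls back to a subdivision of itself, whose open cells $g$ maps homeomorphically to open cells. To give every tile at least three sides, trisect every edge. Each edge covers at least one edge, so an isotopy preserving $G$ makes the new vertices map to vertices.
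\end{proof}

A \emph{network} $\cN$ is a connected union of finitely many hubs and strands. The \emph{hubs} are disjoint compact connected subsurfaces whose interiors cover $P$. The \emph{strands} are disjoint arcs which meet the hubs exactly in their endpoints, called \emph{gates}. The preimage of a network under a Thurston map is a network.

We call $\cN$ \emph{$g$-invariant} if $g(\cN)\subseteq\cN$ and $g$ maps each hub into a hub. Every hub of $\cN$ then lies in a hub of $g^{-1}(\cN)$, its \emph{host}. A hub of $g^{-1}(\cN)$ may contain many hubs of $\cN$, and many strands of $\cN$ may pass through it. The map $g$ induces a self-map of the set of hubs. A cycle of hubs is \emph{exact} if each of its hubs equals its host and one of the following holds.
\begin{enumerate}
\item[(i)] The first return map is a homeomorphism of finite order.
\item[(ii)] The first return map has degree at least 2, the hubs are unmarked annuli or disks marked only at the center, and $g$ has the form $(r,\theta)\mapsto(r,g_0(\theta))$ in polar coordinates.
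\end{enumerate}

We use the following remarks freely. A cycle of disks which equal their hosts and have at most one marked point each can be made exact by an isotopy. In particular, after an isotopy a subdivision map has an invariant network, with a small disk at each vertex, all of whose cycles are exact. In case (ii) we may assume that $g_0$ is isometric near any given finite invariant set. Finally, we may \emph{multiply by $n$}, that is, replace every strand by $n$ parallel strands. After a small isotopy this preserves invariance and exactness.

\begin{prop}\label{prop:network}
If a Thurston map $g$ has an invariant network in which every cycle of hubs is exact, then $g$ is realizable.
\end{prop}
\begin{proof}
We replace each hub $B$ by a connected graph $Y_B\subseteq B$ containing its gates and marked points. We do this so that the union $G$ of these graphs and the strands can be isotoped into $g^{-1}(G)$, and then Lemma~\ref{lemma:graph} applies. If $B$ is not periodic, then $Y_B$ will have valence 1 at the gates and valence at most 4 off $P$.

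We treat each hub after all nonperiodic hubs which map into it, the periodic hubs coming last. Let $B'$ be a component of $g^{-1}(B)$ which is not itself a periodic hub. By exactness the hubs in $B'$ are not periodic, so the graph $X=G\cap B'$ is already defined. It has valence at most 4 off $P$, and after a small isotopy it meets $\partial B'$ only in gates of $g^{-1}(\cN)$. We must choose $Y_B$ so that each such $X$ can be isotoped within $B'$ into $g^{-1}(Y_B)$. We must also make the graphs invariant along each cycle of hubs.

Suppose that $B$ is not periodic. Move the graphs $X$ off $g^{-1}(P)\setminus P$. Put their images in $B$ in general position, except that all edges ending at a given gate merge one at a time into a common terminal arc. The union of the images has valence at most 4 off $P$. We obtain $Y_B$ by adding arcs in the same way until the graph is connected and contains all gates and marked points of $B$.

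For a cycle of type (i) we do the same, in general position with respect to the finite group generated by the return map. Then we add all forward images.

For a cycle of type (ii) we use polar grids. The angles of the gates form a finite set which is invariant along the cycle. Insert $s$ equally spaced angles between any two consecutive ones. Let $Y_B$ consist of the radial arcs at all of these angles and $s$ equally spaced circles. Each interval between gate angles covers at least one such interval, so an isotopy fixing the gates makes the grids invariant. The preimage of $Y_B$ in $B'$ is a polar grid whose mesh tends to 0 as $s\to\infty$. Since $X$ has valence at most 4 off the center, it is isotopic to a union of radial and circular arcs, and so to a subgraph of this grid if $s$ is large.
\end{proof}

\section{Gluing along invariant multicurves}\label{sec:gluing}

In this section we assemble networks on the pieces of a decomposition into a network on $S^2$.

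\subsection*{Decompositions}
Let $\cC$ be an \emph{invariant} multicurve, possibly empty. This means that, up to isotopy, the essential nonperipheral components of $f^{-1}(\cC)$ are exactly the curves of $\cC$. A \emph{Levy cycle} is a cycle of such curves, each isotopic to a degree 1 preimage of the next. We call $\cC$ a \emph{Levy multicurve} if each of its curves is isotopic to an iterated preimage of a curve in a Levy cycle of $\cC$.

Choose disjoint closed annuli about the curves of $\cC$ and closed disks about the marked points. These are the \emph{necks}, and their boundary circles are the \emph{ends}. The closures of the complementary components are the \emph{pieces}. As in \cite{Pil}, we isotope $f$ into \emph{standard form}: each piece $X$ contains a component $X'$ of the preimage of a piece such that $\partial X\subseteq X'$ and $X\setminus X'$ is a union of disks. So $f$ induces a self-map of the set of pieces, and it maps ends onto ends.

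Filling each end of $X$ with a once marked disk, its \emph{cap}, gives a marked sphere. If $X$ is periodic, then the first return of $f$ to $X$ extends to the \emph{return map} of this sphere, which is a Thurston map or a homeomorphism. We call $X$ \emph{Anosov} if the orbifold of its return map has signature $(2,2,2,2)$ and the matrix of the covering torus endomorphism has an eigenvalue of absolute value less than 1. We say that $f$ \emph{has an Anosov piece} if this occurs for some $\cC$.

The \emph{subnecks} of a neck $A$ are the components of preimages of necks which lie in $A$ and either separate its two ends, or contain or surround its marked point. They are linearly ordered, the outermost ones contain the ends of $A$, and consecutive ones are joined by a component of the preimage of a piece. Subnecks of annular necks cover annular necks. Hence a disk neck with a periodic end is its own only subneck. An annular neck is \emph{rigid} if it belongs to a cycle of necks each of which is mapped homeomorphically onto the next.

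Suppose that $g^k$ maps an annulus homeomorphically onto itself and preserves its boundary circles. The \emph{twist} of the annulus is $1/k$ times the difference between the translation numbers of a lift of $g^k$ on the two boundary lines of the universal cover. If the twist is 0 and the first return map has finite order on the boundary, then that map is isotopic rel boundary to a map of finite order.

\subsection*{Systems of networks}
A \emph{system} consists of a map $g$ in standard form which is isotopic to $f$ and, in each piece, a connected union of hubs and strands. We require that every end lies in a hub and that the union over all pieces is $g$-invariant in the sense of Section~\ref{sec:networks}.

Systems arise as follows. In each cycle of pieces choose a \emph{base piece}. Suppose that we are given an invariant network for a map isotopic to its return map. By isotopies we arrange that the caps are small disks inside hubs and are mapped onto caps. We push the network off the other preimages of caps, working inside the hubs of its preimage, and then remove the open caps. The isotopy of the return map may be taken to preserve the caps, so it extends over the necks to an isotopy of $f$. We give every other piece the pullback of the network in its image. Exact cycles of the return map yield exact cycles of the system.

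A cycle of hubs in a system is \emph{loose} if it is not exact, its hubs are collars of ends of annular necks, and this cycle of ends has degree at least 2.

\begin{lemma}\label{lemma:glue}
Suppose that $f$ has a system such that
\begin{enumerate}
\item every cycle of hubs is exact, or else $\cC$ is a Levy multicurve and every cycle of hubs is exact or loose;
\item every rigid neck has twist 0.
\end{enumerate}
Then $f$ is realizable.
\end{lemma}
\begin{proof}
We add hubs and strands in the necks and isotope the result into its preimage, so that Proposition~\ref{prop:network} applies. By condition 2 we may assume that $g$ has finite order on the rigid necks.

We begin with the hubs. A disk neck with a periodic end is absorbed into the adjacent hub, which stays exact. In every other disk neck we take a small disk about the marked point as a hub, and we make it exact if the point is periodic.

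If there are loose hubs, then we also put an essential annulus $M_A$, the \emph{central hub}, in the interior of every annular neck $A$. Since $\cC$ is then a Levy multicurve, we can select one subneck of each $A$ so that every cycle of selected subnecks has degree 1. As host of $M_A$ we take the lift of a central hub which lies in the selected subneck. We make every cycle of central hubs exact of type (i). If a cycle of selected subnecks abuts a cycle of ends, then we do this inside collars of these ends on which $g$ has finite order, using the whole neck if it is rigid.

A \emph{gap} is an annulus in a neck between consecutive hubs. It is \emph{tight} if both hubs lie in exact cycles and it is a component of the preimage of a gap. Every cycle of tight gaps contains an invariant family of disjoint arcs crossing them. Indeed, if the cycle has degree 1, then $g$ has finite order on it by construction. If it has greater degree, then a lift of the return map to $\bR\times[0,1]$ either fixes a point on each boundary line or interchanges two points, one on each line. An isotopy makes the arc joining these points invariant.

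Choose a periodic orbit in every other cycle of circles along which an exact hub meets a gap. We may assume that all points near these orbits and near the above arcs are periodic. So for a suitable $n$ we can choose $n$ points on each such circle which $g$ maps bijectively to the points chosen on the next circle. In a periodic tight gap we choose them to be joined by $n$ invariant strands. Every gap which is not tight receives $n$ strands crossing it, ending at the chosen points wherever it meets an exact hub. Every remaining tight gap eventually covers a gap which is not tight, and it receives all lifts of the strands there. Its gates then include the chosen points. We also multiply the strands in the pieces by $n$.

In this paragraph we eliminate the loose cycles. Let $B_0^0,\dotsc,B_{p-1}^0$ be one, with subscripts modulo $p$, numbered so that the end in $B_0^0$ maps with degree at least 2. Between $B_i^0$ and the adjacent central hub, which we call $B_i^{\ell+1}$, insert parallel annular hubs $B_i^1,\dotsc,B_i^\ell$. Join $B_i^j$ to $B_i^{j+1}$ by $2^{\ell-j}n$ strands. All hosts will be lifts at the end in question. For $i\ne0$ the host of $B_i^j$ is the lift of $B_{i+1}^j$. For $0\le j\le\ell$ the host of $B_0^j$ is the lift of $B_1^{j+1}$. The lift of $B_1^{\ell+1}$ has degree at least 2, so it does not host a periodic central hub and may be shared. For the same reason there are at least $2^{\ell-j}n$ lifted strands between the hosts of $B_0^j$ and $B_0^{j+1}$ for $j<\ell$. When $B_0^0$ slides to its new host, the strands attached to it from the piece are prolonged along lifts of the strands from $B_1^0$ to $B_1^1$. There are enough of these if $\ell$ is large. Now every $B_i^j$ eventually maps into a central hub, so all remaining cycles of hubs are exact.

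It remains to move the strands of a gap which is not tight. Let $B$ and $C$ be its hubs, already placed in their hosts. The hosts coincide or are joined by a chain of lifted gaps, lifted hubs and lifted networks of pieces. Each lifted gap has enough strands. Each lifted network is connected and has been multiplied by $n$, and only gaps with $n$ strands have to pass through one. So the preimage of our network contains the required number of disjoint arcs from the gates of $B$ to those of $C$. These arcs differ from the given strands by a fractional Dehn twist.

To correct this twist we need an essential annulus between $B$ and $C$ which lies in a hub of the preimage. If $B$ or $C$ is not periodic, then we shrink it slightly to leave such an annulus in its host. Otherwise, because the gap is not tight, there is a lifted hub between them which hosts nothing, and it contains such an annulus. Twisting the arcs there makes them isotopic to the strands.

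This proves Lemma~\ref{lemma:glue}.
\end{proof}

\section{Realizability of expanding maps}\label{sec:expanding}

The goal of this section is Theorem~\ref{thm:expanding}, which supplies networks for the expanding pieces.

\subsection*{B\"ottcher expanding maps}
Let $P^\infty$ be the union of the cycles of $f$ which contain critical points. We call $f$ \emph{B\"ottcher expanding} if its first return maps near $P^\infty$ are conjugate to power maps and $f$ is smooth and expanding for a complete Riemannian orbifold metric $\rho$ on $S^2\setminus P^\infty$ with cone points in $P$. We use the following results of Bartholdi--Dudko and Selinger--Yampolsky; see \cite[Theorem A and Section 1.1]{BD} and \cite[Main Theorem II]{SY}.

\begin{thm}\label{thm:BD}
A Thurston map without Levy cycles is isotopic either to a B\"ottcher expanding map or to a quotient of an affine torus endomorphism with an eigenvalue of absolute value less than 1. Every Thurston map has an invariant Levy multicurve for which each return map is a homeomorphism or has no Levy cycles.
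\end{thm}

For the rest of this section $f$ is B\"ottcher expanding. We recall some facts from \cite[Section 2]{FPP}. There exists $\lambda>1$ such that $f^*\rho\ge\lambda\rho$ on the preimage of the complement of a given small forward invariant neighborhood of $P^\infty$. Hence the iterated preimages of a closed disk in $S^2\setminus P^\infty$ with at most one marked point have exponentially small components. A marked point $q$ in the Fatou set is the center of a Fatou component, whose closure we denote by $K_q$. The B\"ottcher parametrization of this component extends continuously to the closed unit disk, and the images of radii are called \emph{rays}. Only finitely many rays of a periodic component land at any preperiodic point \cite[Lemma 2.3]{FPP}. For $q$ in the Julia set we put $K_q=\{q\}$. Let $K=\bigcup_{q\in P}K_q$. By expansion the iterated preimages of $K$ are dense.

Let $Q$ be a finite forward invariant set. \emph{Isolating disks} for $Q$ are disjoint smooth closed disks $V_q$ about the points $q\in Q$, with $V_q\cap P\subseteq\{q\}$, such that $V_q^1\subseteq\Int V_q$. Here $V_q^j$ is the component of $f^{-j}(V_{f^j(q)})$ which contains $q$. By expansion $\bigcap_jV_q^j=K_q$. We write $V$ and $V^j$ for the unions over $q\in Q$.

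We first treat the case in which $P$ has isolating disks, and for this we need three lemmas. The first makes the metric cylindrical near $K_q$. By a \emph{metric} we mean a piecewise continuous family of norms, defined off $K$ and finitely many other points. Inequalities between metrics are asserted where both sides are defined.

\begin{lemma}\label{lemma:cylinder}
Let $V$ be a union of isolating disks for $Q$, with $V_q\cap K\subseteq K_q$. Let $\nu$ be a metric such that $\rho\le\nu\le f^*\nu$ and $\nu/\rho$ is bounded on $V$. Then there exist a metric $\mu$, a number $\theta>0$, smooth degree 1 maps $\alpha\co V_q\setminus K_q\to\bR/\bZ$ and isolating disks $W_q\subseteq V_q$ such that
\begin{enumerate}
\item $\nu\le\mu\le f^*\mu$, with $\mu=\nu$ off $V$ and $\mu\ge\theta|d\alpha|$ on $V$;
\item there is a retraction $W_q\setminus K_q\to\partial W_q$ which does not increase $\mu$-length and maps $\partial W_q^1$ homeomorphically onto $\partial W_q$.
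\end{enumerate}
These properties survive a $C^1$-small perturbation of $\partial W$.
\end{lemma}
\begin{proof}
Define $\alpha$ near each $\partial V_q$ so that it is a diffeomorphism on this curve. The equation $\alpha\circ f=\deg(f,q)\,\alpha$ defines it near $\partial V_q^1$. Extend it smoothly over $V_q\setminus V_q^1$, and then inward by the same equation. Choose $\theta$ so that $\theta|d\alpha|\le\rho$ on $V\setminus V^1$. For an integer $n\ge1$, let $\mu$ be the maximum of $\nu$ and of the seminorms $\theta|d(\alpha\circ f^j)|$ on $V^j$ for $0\le j\le n$. The metric $f^*\mu$ dominates $\nu$ and the terms with $j\ge1$. The term with $j=0$ is dominated by the next term on $V^1$ and by $\nu$ elsewhere. This proves statement 1.

On vectors tangent to $\partial V^{n+1}$ we have
\[
\nu\le C\lambda^{-n}(f^n)^*\rho\le C'\lambda^{-n}|d(\alpha\circ f^n)|,
\]
with constants independent of $n$. So if $n$ is large and $\partial W_q$ is $C^1$-close to $\partial V_q^{n+1}$, then $\mu$ equals $\theta\deg(f^n,q)|d\alpha|$ along $\partial W_q$. It is at least this large on $W_q\setminus K_q$. Thus $(\alpha|_{\partial W_q})^{-1}\circ\alpha$ is the desired retraction.
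\end{proof}

Call a graph $E$ with smooth edges \emph{generic} if it contains no preperiodic point, $E\cap f^{-k}(E)$ is finite for every $k\ge1$, and no forward orbit meets $E$ three times. By the multijet transversality theorem, every such graph has arbitrarily small generic perturbations. Indeed, there are only countably many preperiodic points. Once these are avoided, the points where an orbit meets $E$ are distinct and can be moved independently. Two visits impose two equations on two parameters, and three visits impose four equations on three parameters.

The second lemma provides a set which orbits must visit, but only at long intervals.

\begin{lemma}\label{lemma:marker}
Let $\Lambda$ be a compact forward invariant set with no periodic point of period at most $L$. Then there is a compact set $U\subseteq\Lambda$ which meets every forward orbit in $\Lambda$ and satisfies $U\cap f^j(U)=\emptyset$ for $1\le j\le L$.
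\end{lemma}
\begin{proof}
Take a triangulation with generic 1-skeleton, so fine that no triangle contains both $x$ and $f^j(x)$ with $x\in\Lambda$ and $1\le j\le L$. Number the triangles. Let $O$ be the set of $x\in\Lambda$ such that $x,\dotsc,f^{2L}(x)$ lie in open triangles and the number at time $L$ is strictly greater than the numbers at the other times. Then $O$ is open in $\Lambda$, and $O\cap f^j(O)=\emptyset$ for $1\le j\le L$. Every orbit in $\Lambda$ eventually avoids the 1-skeleton. Considering the largest number which it takes infinitely often, we see that it meets $O$. Exhaust $O$ by relatively open sets with compact closures in $O$. Since $\Lambda$ is compact, one of them meets every orbit, and we let $U$ be its closure.
\end{proof}

The third lemma passes from a metric graph to its dual network. A \emph{face} of a possibly disconnected graph is a component $F$ of its complement. A \emph{core} of $F$ is a compact subsurface obtained by removing open collars from $F$ which contains $F\cap P$ in its interior.

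\begin{lemma}\label{lemma:dual}
Let $\Gamma\subseteq S^2\setminus P$ be a graph with positive edge lengths, and give $\Gamma'=f^{-1}(\Gamma)$ the lifted lengths. Suppose that the faces $F$ of $\Gamma$ have cores $C_F$ disjoint from $\Gamma'$. Suppose that the inclusion of $\Gamma'$ in the complement of the cores is homotopic to a map $\phi\co\Gamma'\to\Gamma$ which does not increase length.

Let $F'$ be the face of $\Gamma'$ which contains $C_F$, and let $\sigma(F)=f(F')$. Suppose that whenever $F$ is periodic under $\sigma$, the faces $F$ and $F'$ are Jordan domains with at most one marked point, $F'$ contains no other core, and $\phi$ maps $\partial F'$ homeomorphically onto $\partial F$. Then $f$ is realizable.
\end{lemma}
\begin{proof}
Tighten $\phi$ on each edge. The images of the vertices of $\Gamma'$ cut the edges of $\Gamma$ into segments. The length condition is a finite system of homogeneous linear inequalities with integer coefficients in the lengths of these segments. It has a positive solution, and hence a positive integer solution. So after subdividing we may assume that $\phi$ maps each edge to an edge or a vertex. It is still monotone on $\partial F'$ for periodic $F$.

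Let $\cN$ be the network whose hubs are the cores and whose strands are dual to the edges of $\Gamma$. Let $S$ be the complement of the interiors of the cores. Extend $\phi$ to a map $\Phi\co S\to S$ which is homotopic to the identity rel $\partial S$, is transverse to the strands and satisfies $\Phi^{-1}(\partial S)=\partial S$. The preimage of a strand is a 1-manifold, and it contains an arc homotopic to that strand rel endpoints. These arcs are disjoint, so an isotopy of $S$ rel $\partial S$ carries the strands to them \cite{Ep}. After this isotopy $\cN$ avoids the vertices of $\Gamma'$ and crosses each edge at most once.

The network $f^{-1}(\cN)$ is dual to $\Gamma'$. We slide each crossing onto the corresponding lifted strand, and in each face of $\Gamma'$ we push everything else into the lifted core. This makes $\cN$ invariant, and the induced map on hubs is $\sigma$.

Let $F$ be periodic. Only strands ending at $C_F$ cross $\partial F'$, each at most once. Each of them leads to another core, so it crosses exactly once. Hence $C_F$ can be expanded to fill its host. Proposition~\ref{prop:network} now applies.
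\end{proof}

\begin{prop}\label{prop:isolated}
If $P$ has isolating disks, then $f$ is realizable.
\end{prop}

The plan of the proof is as follows. We find a cell structure $\cD$ and an integer $L$ such that the 1-skeleton of $f^{-k}(\cD)$ retracts to that of $\cD$ without increasing length for all $k\ge L$. To avoid passing to $f^L$, we retract only inside a region $R$ to which orbits return slowly. We pull the tiles of $R$ back by the first entry map to cover the sphere, so that no retraction is needed outside $R$. Short periodic orbits cannot return slowly, and they get disks of their own.

\begin{proof}
Apply Lemma~\ref{lemma:cylinder} to $P$ and $\rho$, and call the resulting metric $\nu$. Choose a cell structure $\cD$ with generic 1-skeleton $E_0$ whose tiles are the disks $W_q$, called \emph{holes}, and closed disks of $\nu$-perimeter at most $\theta$, called \emph{small tiles}. We use the same names for their lifts. The holes of $f^{-j}(\cD)$ are disks $W_x^j$ about the points $x\in f^{-j}(P)$, and $W_x^{j+1}\subseteq\Int W_x^j$.

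The interior of a small tile $c$ of $\cD$ contains a point $z_c$ which is an interior point or an isolated point of some $f^{-s}(K)$. Choose a retraction $c\setminus\{z_c\}\to\partial c$ which is Lipschitz away from $z_c$. If $z_c$ is isolated, then near $z_c$ the function $\alpha\circ f^s$ is an integer multiple of a degree 1 function. There we let the retraction be the latter function followed by a constant speed parametrization of $\partial c$. Since $\partial c$ has length at most $\theta$, near $z_c$ this does not increase length from $(f^s)^*\nu$ to $\nu$. The metrics $(f^j)^*\nu$ increase with $j$ and are at least $\lambda^j\rho$. So there exists $L$ such that, for every $c$, we have $z_c\in f^{-L}(K)$ and the retraction does not increase length from $(f^L)^*\nu$ on $c\setminus f^{-L}(K)$ to $\nu$.

Let $W^L=\bigcup_{q\in P}W_q^L$. Let $Q$ be the union of the cycles of period at most $L$ which avoid $W^L$. By expansion $Q$ is finite. Choose isolating disks for $Q$ which avoid $W^L$ and $E_0,f(E_0),\dotsc,f^L(E_0)$. Applying Lemma~\ref{lemma:cylinder} to these and to $\nu$, we get a metric $\mu$, equal to $\nu$ on $E_0$, and smaller disks whose union we call $W^+$. We may assume that $E_0\cup\partial W^+$ is generic. Let $\Lambda$ be the set of points whose orbits avoid the interior of $W^L\cup W^+$. It has no periodic point of period at most $L$. Let $U$ be as in Lemma~\ref{lemma:marker}.

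For a large integer $m$, let $R$ be the union of the following closed disks, which we call \emph{cells}:
\begin{enumerate}
\item[(a)] the components of $f^{-(m-L)}(W^L)$, that is, the holes $W_x^m$ with $f^{m-L}(x)\in P$;
\item[(b)] the other tiles of $f^{-m}(\cD)$ which meet $U$;
\item[(c)] the components of $f^{-(m+L)}(W^+)$ which lie in no cell of type (a) or (b).
\end{enumerate}
Each component of $f^{-(m+L)}(W^+)$ lies in the interior of a tile of $f^{-m}(\cD)$, so the cells have disjoint interiors. Cells of type (b) are lifts under $f^{m-L}$ of unmarked tiles of $f^{-L}(\cD)$, so their diameters tend to 0 as $m\to\infty$. We fix $m$ so that no point in a cell of type (b) returns to such a cell in at most $L$ steps. Every orbit either enters the interior of $W^L\cup W^+$ infinitely often or eventually lies in $\Lambda$. In both cases it meets $\Int R$. By compactness it does so in bounded time.

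The \emph{level} of a cell is $m$ for types (a) and (b) and $m+L$ for type (c). We measure the boundary of a cell of level $l$ with $(f^l)^*\mu$. Let $E$ be the union of these boundaries, and let
\[
\Gamma=\bigcup_{k\ge0}\{x: f^k(x)\in E\text{ and }f^j(x)\notin\Int R\text{ for }0\le j<k\}.
\]
Only finitely many $k$ contribute, so by genericity $\Gamma$ is a finite graph. We define lengths on $\Gamma$ by pulling back the lengths on $E$ under the first entry map to $R$. Then $\Gamma\cap R=E$, and outside $R$ the graphs $\Gamma$ and $\Gamma'=f^{-1}(\Gamma)$ coincide and have the same lengths.

The retractions chosen so far lift to a retraction $r_c\co c\setminus Z_c\to\partial c$ for each cell $c$. Here $Z_c$ is a component of $f^{-m}(K)$ if $c$ is a hole, a point of $f^{-(m+L)}(K)$ if $c$ is a small tile, and a point of $f^{-(m+L)}(Q)$ if $c$ has type (c). Define $\phi\co\Gamma'\to\Gamma$ to be $r_c$ in each cell $c$ and the identity elsewhere.

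We check that $\phi$ is defined and does not increase length. The set $\Gamma'\cap E$ is finite, so consider $x\in\Gamma'\cap\Int c$. The first return of $x$ to $R$, at some time $k\ge1$, lies on the boundary of a cell $c'$ of some level $l$. Thus $f^{k+l}(x)\in E_0\cup\partial W^+$, a set which avoids $K$ and all preperiodic points, and length at $x$ is measured by $(f^{k+l})^*\mu$. If $c$ is a hole, then we need only that $k+l\ge m$, which is clear. Otherwise we need that $k+l\ge m+L$. This could fail only if $l=m$ and $k<L$. In that case $c$ does not have type (c), because $f^{L-k}(E_0)$ avoids $W^+$. So $c$ is a small tile, and the choice of $m$ forces $c'$ to have type (a). But then $x\in W_y^{m+k}$ for some $y\in f^{-m}(P)$, so $x$ lies in the hole $W_y^m$ and not in a small tile. This contradiction proves the claim.

As core of the interior of a cell $c$ we take a disk about $Z_c$ which avoids $\Gamma'$. The other faces of $\Gamma$ avoid $R$ and $\Gamma'$, and we choose their cores arbitrarily. Since a cell minus its core is an annulus, $\phi$ is homotopic to the inclusion in the complement of the cores.

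It remains to find the periodic faces. The $\sigma$-orbit of every face reaches a cell. The next cell after $c$ in such an orbit is the one containing the first return of $Z_c$ to $R$. If $c$ is a small tile, then by the argument above this return takes at least $L$ steps. So it lies in $f^{-m}(K)$, and the next cell is a hole. If $c$ is the hole about $x$, then the next cell is the hole about a forward image of $x$. If $c$ has type (c), then the next cell has type (a) or (b), or it is the cell of type (c) about a forward image of $Z_c$. Hence a periodic face $F$ is the interior of a cell about a periodic point of $P\cup Q$. Then $F'$ is the next smaller disk about that point, and $\phi$ maps $\partial F'$ homeomorphically onto $\partial F$ by Lemma~\ref{lemma:cylinder}. So Lemma~\ref{lemma:dual} applies.

This proves Proposition~\ref{prop:isolated}.
\end{proof}

The next lemma deals with Fatou components which touch.

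\begin{lemma}\label{lemma:rays}
If $f$ has no nonempty invariant multicurve, then $f$ is realizable.
\end{lemma}
\begin{proof}
A \emph{connection} is either a ray from a marked point which lands at a marked point, or a pair of rays from marked points $q$ and $q'$ with a common landing point. If $q=q'$, then we require that the resulting loop is not null-homotopic in $S^2\setminus(P\setminus\{q\})$.

Suppose that there is no connection. Then the sets $K_q$ are disjoint, and each lifts to the universal cover of $S^2\setminus(P\setminus\{q\})$. So does a neighborhood of $K_q$. Hence $K_q$ lies inside a disk with no other marked point. The pullback to $q$ of the disk about $K_{f(q)}$ has degree $\deg(f,q)$, so it meets $f^{-1}(K_{f(q)})$ only in $K_q$. For small $\delta$ the $\delta$-neighborhood of $K_{f(q)}$ therefore pulls back into the $\delta/\lambda$-neighborhood of $K_q$. Choose a smooth compact neighborhood of $K_q$ strictly between its $\delta/\lambda$- and $\delta$-neighborhoods, and fill in its unmarked complementary disks. This gives isolating disks for $P$, and Proposition~\ref{prop:isolated} applies.

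Suppose that there is a connection. Then there is a periodic one. For a connection of the first kind this follows from the finiteness of the number of rays landing at a point. If there is none of the first kind, then the connections from $P^\infty$ form a nonempty compact forward invariant set of pairs of angles. If a connection is close to the image of a connection $\beta$, then its lift near $\beta$ is again a connection. So a suitable inverse branch of an iterate contracts a neighborhood of a recurrent connection into itself. Its fixed point is a periodic connection.

Let $G_0$ be the orbit of a periodic connection, and let $G_k=f^{-k}(G_0)$. These graphs increase with $k$. Let $\cC_k$ be the set of isotopy classes of essential nonperipheral boundary curves of a regular neighborhood of $G_k$. Then $\cC_{k+1}$ is the pullback of $\cC_k$. Since the graphs are nested, $\bigcup_k\cC_k$ is a multicurve. So the sequence $\cC_k$ is eventually periodic, and its union over a period is invariant. By assumption $\cC_k=\emptyset$ for large $k$.

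Let $Y$ be a component of such a graph $G_k$ which meets $G_0$. It contains a connection, and its boundary curves are trivial or peripheral. So each face of $Y$ contains at most one marked point. The connected set $f(Y)\subseteq G_k$ contains a connection, so it cannot lie in a face, and thus $f(Y)\subseteq Y$. Replacing $Y$ by an iterated preimage, we may assume that $P\setminus Y$ is forward invariant. The edges of $Y$ are rays, so they are not subdivided in $f^{-1}(Y)$.

We finally join each $q\in P\setminus Y$ to $Y$. Regard the face of $Y$ containing $q$ as an abstract polygon $D_q$. The part of $f^{-1}(Y)$ in $D_q$ is a connected graph. Choose a spanning forest for it with exactly one corner of $D_q$ in each tree. For a corner $a$ of $D_{f(q)}$, choose a corner above $a$ of the face of $f^{-1}(Y)$ containing $q$, and let $\psi_q(a)$ be the corner of $D_q$ in the same tree.

Over each cycle in $P\setminus Y$ choose a periodic orbit of corners for the maps $\psi_q$. For nonperiodic $q$ choose one corner $\psi_q(a)$, where $a$ has been chosen for $f(q)$. Join $q$ to its chosen corners by disjoint arcs. The lifts of the arcs at $f(q)$, prolonged through distinct trees, join $q$ disjointly to the same corners. Two such systems of arcs in a once marked disk are isotopic. So the enlarged graph can be isotoped into its preimage, and Lemma~\ref{lemma:graph} applies.
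\end{proof}

\begin{thm}\label{thm:expanding}
Every B\"ottcher expanding Thurston map is realizable.
\end{thm}
\begin{proof}
We use induction on $|P|$. By Lemma~\ref{lemma:rays} we may assume that $f$ has a nonempty invariant multicurve. Its return maps have fewer marked points than $f$. Since $f$ has no Levy cycle, there is no rigid neck, and the return maps have degree at least 2 and no Levy cycles.

By \cite[Theorem 2.6]{FPP}, some iterate of $f$ is isotopic rel $P_f$ to a subdivision map. So $f$ has no Anosov piece by Lemma~\ref{lemma:anosov}, whose proof is independent of this section and the next. By Theorem~\ref{thm:BD} the return maps are isotopic to B\"ottcher expanding maps, and by induction they are realizable. This gives a system in which every cycle is exact, and Lemma~\ref{lemma:glue} applies.
\end{proof}

\section{Realizability of maps with Levy cycles}\label{sec:levy}

Now let $f$ be any Thurston map. Take the Levy multicurve of Theorem~\ref{thm:BD}. Add a maximal invariant multicurve for each return map which is a homeomorphism, together with all iterated preimages. By the Nielsen--Thurston classification \cite[Chapter 13]{FM}, we obtain an invariant Levy multicurve $\cC$ for which every return map is, up to isotopy, of finite order, pseudo-Anosov, B\"ottcher expanding or Anosov. We call $\cC$ a \emph{geometric} multicurve. In this section we assume that no return map is pseudo-Anosov or Anosov.

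For a return map of finite order we take the whole sphere as a single hub. For an expanding return map we take the network of a subdivision map given by Theorem~\ref{thm:expanding}. This yields an \emph{initial system}, in which every cycle is exact. Its rigid necks have rational twists, and by Lemma~\ref{lemma:glue} it remains to remove these. The first lemma removes twisting at an end which is not held by a ray.

\subsection*{Changing the twist}
Let $F$ be a B\"ottcher expanding map. The symbols $P^\infty$ and $K_q$ now refer to $F$. Let $\Sigma\subseteq P^\infty$ be a union of cycles. A periodic marked point is \emph{free} if it lies in the Julia set but in none of the sets $K_q$ with $q\in P^\infty\setminus\Sigma$. A map $g$ and a $g$-invariant network $\cN$ form an \emph{adapted pair} if the following hold.
\begin{enumerate}
\item The map $g$ is isotopic to $F$ by an isotopy which is stationary near $P^\infty$.
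\item Every hub is a disk with at most one marked point.
\item The hubs at the points of $\Sigma$ lie in the basin of attraction of $\Sigma$ under $g$, and all other periodic hubs equal their hosts.
\end{enumerate}

The network of a subdivision map isotopic to $F$ can be made adapted by changes inside the hubs at $P^\infty$. We interpolate there between the subdivision map and $F$, twisting about the center as needed for condition 1. At $\Sigma$ we do this so that the return map decreases the radial coordinate. Then we shrink these hubs and prolong their strands radially.

\begin{lemma}\label{lemma:twist}
Let $(g,\cN)$ be adapted, and let $b$ be a free point. Let $\Delta$ be a periodic closed disk about $b$, inside its hub, on which the return map of $g$ has finite order. Let $\tau$ be a rational number. Then there is an adapted pair $(g^*,\cN^*)$ for which the annulus between $\partial\Delta$ and the boundary of the hub at $b$ has twist $\tau$. The hubs at marked points outside the cycle of $b$ are unchanged, and $g^*$ is isotopic to $g$ by an isotopy which is stationary on these hubs and on the cycle of $\Delta$.
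\end{lemma}
\begin{proof}
We enlarge the hub at $b$ and make the strands which enter it spiral through a high preimage of $\cN$.

Lifting the isotopy between $g$ and $F$ repeatedly gives homeomorphisms $\Psi_k$ which fix the marked points and satisfy $F^k\circ\Psi_k=g^k$. The tracks of the lifted isotopies shrink exponentially. So, as in \cite[Chapter 11]{BM}, the $\Psi_k$ converge uniformly to a map $\pi$ with $F\circ\pi=\pi\circ g$. Preimages of connected sets under $\pi$ are connected. Since $\Psi_k$ carries $g^{-k}(\cN)$ to $F^{-k}(\cN)$, expansion has two consequences. First, the images under $\pi$ of the complementary components of $g^{-k}(\cN)$ have diameters at most $\eta_k$, where $\eta_k\to0$. Second, the image of a hub of $\cN$ is a point, or lies in the Fatou set, or eventually maps into some $K_q$ with $q\in P^\infty\setminus\Sigma$. Because $b$ is free, the image of a hub either is a point in the cycle of $b$ or avoids a neighborhood of that cycle.

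We next choose the new hubs. Let $p$ be the period of $b$. Let $V_0$ be a small disk about $b$, and let $V_j$ be its successive pullbacks under $F$ along the cycle. We may assume that $V_p\subseteq\Int V_0$. Let $Z_0$ be a thin open annulus about $\partial V_0$, with pullbacks $Z_j$, such that $Z_0$ and $Z_p$ have disjoint closures. No hub meets $\pi^{-1}(Z_j)$. Consider the simple closed curves in $\pi^{-1}(Z_j)$ which separate the preimages of the two sides of $Z_j$; an example is $\Psi_k^{-1}(\partial V_j)$ for large $k$. Let $w_j\ge1$ be the least number of points in which such a curve meets $\cN$. Since $\cN\subseteq g^{-1}(\cN)$, we have $w_{j+1}\le w_j$. Replacing $V_0$ by a pullback, we may assume that $w_j=w$ for all $j$.

Let $D_0$ be the disk about $b$ bounded by a minimizing curve, and let $D_j$ be its pullbacks under $g$ along the cycle. Then $g$ maps $D_{j+1}$ homeomorphically onto $D_j$, and $D_{j+p}\subseteq\Int D_j$. Each $\partial D_j$ meets $\cN$ in exactly $w$ points, which we call its gates. Counting points, we see that
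\begin{equation}\label{eq:gates}
g^{-k}(\cN)\cap\partial D_j=\cN\cap\partial D_j\qquad\text{if }j\ge k.
\end{equation}
Let $A=D_0\setminus\Int D_p$. By minimality, a strand which enters $A$ at a gate of $\partial D_0$ leaves $\pi^{-1}(Z_0)$ before it returns to $\partial D_0$. The same holds for $\partial D_p$ and $Z_p$.

Fix integers $N\ge1$ and $t$. On the boundary of the universal cover $\widetilde A$, define an integer valued function $u$ which is constant between gates and increases by $N$ at each gate. We normalize it to be 0 at a base point on one boundary line and $t$ at a base point on the other. We claim that the following holds for large $k$. If a path $\delta$ in $\widetilde A$ joins two boundary points off $g^{-k}(\cN)$, avoids the hubs of $g^{-k}(\cN)$ and crosses its strands $j$ times, then
\begin{equation}\label{eq:cut}
|u(\delta(1))-u(\delta(0))|\le Nj.
\end{equation}

Indeed, suppose that $\pi(\delta)$ lies in $Z_0$ or in $Z_p$. Then $\delta$ must cross the strand entering at each gate between its endpoints, and \eqref{eq:cut} follows. Otherwise the diameter of $\pi(\delta)$ is at least some $\epsilon>0$ which is independent of $k$, and so $(j+1)\eta_k\ge\epsilon$. On the boundary, $u/(Nw)$ differs by a bounded amount from the angle of $\pi$ about $b$, measured in turns. Since $\pi(A)$ avoids $b$, the left side of \eqref{eq:cut} is at most
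\[
C\bigl(1+(j+1)\eta_k\bigr)\le C'(j+1)\eta_k,
\]
with constants independent of $k$. This is at most $j$ for large $k$. We fix such a $k$.

For $x\in\widetilde A$ off $g^{-k}(\cN)$, let $u(x)$ be the minimum of $u(y)+Nj$ over all paths from boundary points $y$ to $x$ which avoid the hubs, where $j$ is the number of crossings. By \eqref{eq:cut} this extends the boundary values. It changes by at most $N$ across a strand, and the deck transformation increases it by $Nw$. Thicken the strands to thin bands. Extend $u$ monotonically across the bands, and equivariantly and generically over the hubs. Each level set of a half-integer contains an arc which crosses $\widetilde A$. These arcs project to $Nw$ disjoint arcs in $A$, and they run through each band at most $N$ times in all.

Now multiply $\cN$ by $N$. Our arcs then lie in $g^{-k}(\cN)$ and join the $Nw$ gates of $\partial D_0$ to those of $\partial D_p$. Changing $t$ by 1 shifts their inner endpoints by one gate. Let $\beta$ be the lift under $g^k$ of their union to $D_k\setminus\Int D_{k+p}$. Let $\cN^*$ be the union of $\cN$, the new hubs $D_k,\dotsc,D_{k+p-1}$ and the sets $g^i(\beta)$ for $i\ge1$.

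For $i\le k$ the set $g^i(\beta)$ lies in $D_{k-i}\setminus\Int D_{k-i+p}$. For $i\ge k$ it lies in $g^{-k}(\cN)$, and for $i\ge2k$ it lies in $\cN$. So by \eqref{eq:gates} these sets create no further gates on the new hubs. With $\beta$ in general position, the part of $\cN^*$ outside the hubs is a finite graph. Its branch points lie in hubs of $g^{-2k}(\cN)$, so their orbits enter hubs of $\cN$. We put small nonperiodic disk hubs about the finitely many points of these orbits which are not yet in hubs. This makes $\cN^*$ a network.

Let $h$ be a homeomorphism supported in a small neighborhood of $D_k$, and isotopic to the identity there rel $\Delta$, which maps $D_k$ onto $D_{k+p}$ and prolongs the strands ending on $\partial D_k$ along $\beta$. Then $g^*=g\circ h$ and $\cN^*$ form an adapted pair. The return map of $g^*$ shifts the $Nw$ gates of $D_k$ cyclically, and changing $t$ by 1 changes the twist of $D_k\setminus\Int\Delta$ by $1/(Nw)$. Choose $N$ so that $\tau$ and the rotation number on $\partial\Delta$ are multiples of $1/N$. Then some $t$ gives twist $\tau$.

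This proves Lemma~\ref{lemma:twist}.
\end{proof}

\subsection*{Anchored ends}
We return to $f$. For an expanding base piece, let $\Sigma$ be the set of those points of $P^\infty$ which come from annular necks. The points of $P^\infty\setminus\Sigma$ come from disk necks, so they are marked points of $f$ in critical cycles. Let $e$ be an end of a rigid neck. Its cycle determines a cycle of marked points for the return map of a base piece. We call $e$ \emph{anchored} if this return map has finite order, or if it is expanding and these points are not free.

The second lemma shows that the twist of a neck with two anchored ends does not depend on the choice of initial system.

\begin{lemma}\label{lemma:anchor}
Let $A$ be a rigid neck with two anchored ends, let $\tau$ be its twist in an initial system, and let $T$ be the Dehn twist about $A$. Then there exist $m\ge1$ and a simple closed curve or an arc between marked points $\gamma$, crossing $A$ essentially, with the following property. For every $i\ge0$, some degree 1 lift of $\gamma$ under $f^{im}$ is isotopic to $T^{\pm im\tau}(\gamma)$.
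\end{lemma}
\begin{proof}
Let $g$ be the map of the initial system. Choose $m$ so that $g^m$ is the identity on the hubs which contain the ends of $A$. On $A$ it is then isotopic to $T^{\pm m\tau}$ rel boundary. At each end $e$ we find an essential arc outside $A$ whose lift under $g^m$, starting from the same point of $e$, is isotopic to it rel endpoints. In a piece of finite order any essential arc from $e$ to $e$ will do.

Suppose that $e$ lies in an expanding piece. We may assume that this is the base piece, since arcs can be lifted along the cycle of ends. A ray from some $q\in P^\infty\setminus\Sigma$ lands at the point corresponding to $e$. There are finitely many such rays, so after replacing $m$ by a multiple, one of them is fixed. It determines an arc $\beta$ from $e$ to the marked point $q$ of $f$. We take $\beta$ radial in the hubs at its ends and disjoint from the other hubs. Its lift under $g^m$ differs from $\beta$ by some number $j$ of Dehn twists about $e$, so its lift under $g^{im}$ differs by $ij$ twists. These lifts are also radial in the two hubs and avoid the others, and they cross at most as many strands as $\beta$. So they cross a fixed arc in the network, from $e$ to another end of the piece, boundedly often. Hence $j=0$.

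Now join the arcs on the two sides across $A$. If exactly one side is expanding, then we use two parallel copies of $\beta$ there. The result is $\gamma$.
\end{proof}

\begin{thm}\label{thm:levy}
Let $\cC$ be a geometric multicurve for $f$. Suppose that no return map is pseudo-Anosov or Anosov and that every rigid neck with two anchored ends has twist 0. Then $f$ is realizable.
\end{thm}
\begin{proof}
Start with an initial system. Enlarge each rigid neck by those adjacent hubs which lie in expanding pieces. These hubs are collars, and the twist is unchanged.

Make the networks of the expanding base pieces adapted. Every cycle of rigid necks with nonzero twist has a cycle of ends which corresponds to a free point $b$. Apply Lemma~\ref{lemma:twist} to $b$, with $\Delta$ the cap at $b$ and with $\tau$ chosen to cancel the twist. We do this for one cycle after another. Then we isotope inside the hubs at $P^\infty$ so that caps again map onto caps and the hubs at $P^\infty\setminus\Sigma$ are exact. All of these isotopies are stationary on the caps which correspond to rigid necks, so they extend by the identity over those necks.

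We obtain a system in which every enlarged rigid neck has twist 0. After an isotopy the map has finite order on these annuli and preserves the ends. Every cycle of hubs is now exact, except for the cycles at $\Sigma$, which are loose. Since $\cC$ is a Levy multicurve, Lemma~\ref{lemma:glue} applies.
\end{proof}

\section{Nonrealizability and the classification}\label{sec:main}

The obstructions all come from one observation, used in \cite{FPP}. If $g(G)\subseteq G$, then a lift of a path under $g$ crosses $G$ at most as often as the path does.

Consider arcs which meet $P$ exactly in their endpoints, which may coincide. As in \cite[Section 4]{FPP}, the map $f$ has \emph{wandering arcs} if there is an infinite sequence of such arcs, essential and pairwise nonhomotopic, each homotopic to a lift of the preceding one. It has \emph{wandering univalent curves} if there is such a sequence of essential nonperipheral simple closed curves in which every lift has degree 1.

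The next lemma extends \cite[Theorem 3.1(3)]{FPP} from maps to pieces.

\begin{lemma}\label{lemma:anosov}
If $f$ has an Anosov piece, then no iterate of $f$ is isotopic rel $P_f$ to a subdivision map.
\end{lemma}
\begin{proof}
Let $X$ be an Anosov piece with period $p$ and matrix $M$. Suppose that $f^n$ is isotopic rel $P_f$ to a subdivision map with 1-skeleton $G$. For a closed curve $\gamma$ in $S^2\setminus P_f$, let $\|\gamma\|$ be the least number of crossings with $G$ among homotopic curves which avoid the vertices. This number does not increase under degree 1 lifting by $f^n$.

The four postcritical points of the return map correspond to four ends of $X$. Each of these ends has an iterated preimage of degree greater than 1, so the disk which it cuts off contains a point of $P_f$. Choose one such point in each disk, and give these four points weight 2. This defines a homomorphism from $\pi_1(S^2\setminus P_f)$ to the orbifold group $\bZ^2\rtimes\{\pm1\}$ of the return map. Hence there are constants $c,C>0$ with the following properties. If $\gamma$ represents translation by $\pm v$, then $\|\gamma\|\ge c|v|$. Every $v\in\bZ^2$ is represented by a curve $\gamma$ in $X$ with $\|\gamma\|\le C|v|$.

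If a curve in $X$ represents $M^kv$, then it has a closed lift in $X$ under $f^{pk}$ which represents $\pm v$. So $c|v|\le C|M^kv|$ whenever $n$ divides $k$. This holds for all $v\in\bZ^2$, and hence for all $v\in\bR^2$. It fails for large $k$ if $v$ is an eigenvector for the eigenvalue inside the unit circle.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $f$ be a Thurston map, and let $\cC$ be a geometric multicurve for $f$. The following are equivalent.
\begin{enumerate}
\item The map $f$ is isotopic to the subdivision map of a finite subdivision rule whose vertices include the marked points.
\item Some iterate of $f$ is isotopic to such a subdivision map.
\item The map $f$ has no wandering arcs, no wandering univalent curves and no Anosov piece.
\item No return map for $\cC$ is pseudo-Anosov or Anosov, and every rigid neck with two anchored ends has twist 0.
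\end{enumerate}
\end{thm}
\begin{proof}
Statement 1 implies statement 2, and statement 4 implies statement 1 by Theorem~\ref{thm:levy}.

Suppose that $f^n$ is realizable. Lemma~\ref{lemma:anosov} excludes Anosov pieces. Wandering sequences are excluded as in \cite[Theorem 4.1]{FPP}: every $n$th term would cross the 1-skeleton boundedly often, and only finitely many homotopy classes do so. Hence statement 2 implies statement 3.

Suppose that statement 4 fails and that $f$ has no Anosov piece. Then some arc or simple closed curve has infinitely many pairwise nonhomotopic iterated lifts of degree 1. If a return map is pseudo-Anosov, then we take any essential nonperipheral curve in its piece. Otherwise we take the curve or arc of Lemma~\ref{lemma:anchor} for a neck with nonzero twist. Each homotopy class has finitely many lifts under $f$, so K\"onig's lemma gives a wandering sequence. Hence statement 3 implies statement 4.

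This proves Theorem~\ref{thm:main}.
\end{proof}

We end with a family which shows both effects that twisting about a Levy curve can have.

\begin{ex}
For $i\in\{1,2\}$, let $f_i$ be a postcritically finite rational map of degree $d_i$, and let $b_i$ be a repelling fixed point of $f_i$ which is not postcritical. Isotope $f_i$ to be the identity on a small disk about $b_i$. Remove these two disks, and glue the spheres along the resulting circles. Map every other preimage of a removed disk homeomorphically onto the opposite half of the new sphere. This gives a Thurston map $f$ of degree $d_1+d_2-1$. The gluing circle is a geometric multicurve with a rigid neck, and the return maps are $f_1$ and $f_2$. Let $T$ be the Dehn twist about this circle.

Suppose that each $b_i$ lies on the boundary of a periodic Fatou component. Then both ends are anchored, so $T^n\circ f$ is realizable for at most one integer $n$. The case $f_1(z)=f_2(z)=z^2$ and $b_1=b_2=1$ recovers the Dehn twists in \cite[Example 4.2]{FPP}.

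Suppose instead that some $b_i$ lies on the boundary of no periodic Fatou component, as happens if $f_i$ is a Latt\`es map. Then $T^n\circ f$ is realizable for every $n$.
\end{ex}

\end{document}
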